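\documentclass[epj]{webofc}
\usepackage[varg]{txfonts}
\begin{document}
\title{Coulomb and strong interactions of kaons in the reaction $e^+e^-\to K^+K^-\gamma$ and unitarity limits on its cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We derive the amplitude of the $e^+e^-\to K^+K^-\gamma$ reaction near the $\phi(1020)$ peak with the Coulomb and strong kaon interactions acting together. In the dipole approximation it is given explicitly in terms of the $K^+K^-$ scattering amplitude, and it is valid down to the threshold, where the mass spectrum starts with a finite step. Unitarity then limits the spectrum from both sides, whatever the scattering amplitude is. For short-distance emission of hadronic size, the integrated final state radiation cross section lies between 1.01 and 1.8 times its value for non-interacting kaons. The factor 0.94 predicted with the no-structure model is outside this interval.
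}
\maketitle

\section{Introduction}

Slow kaon pairs accompanied only by a photon give access to the $K\bar K$ force in the region of the $f_0(980)$ and $a_0(980)$ mesons. This force is still poorly known. Two one-loop chiral fits, for example, lead to opposite signs of the real part of the $K^+K^-$ scattering length~\cite{Beygi}.

Le\'sniak and Silarski~\cite{LS} calculated the $e^+e^-\to K^+K^-\gamma$ cross section in the no-structure (NS) model~\cite{NS}. They found that the strong interaction lowers the final state radiation (FSR) by 6\%. Achasov and Gubin~\cite{AG} used the point-like kaon loop~\cite{AI} and noted that it fixes the sign of the scalar meson amplitude relative to FSR. The most general treatment of this reaction known to us is that of Le\'sniak, Sobczuk, Silarski and Morawski~\cite{LSSM}. It admits an arbitrary $K\bar K$ amplitude with an off-shell form factor and contains the earlier loop models~\cite{AI,CIK} as special cases. More recent work concerns a dispersive description of $\phi\to\pi^0\pi^0\gamma$~\cite{Hoid} and higher-order QED corrections to meson pair production~\cite{QED}.

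We add two results which, to our knowledge, have not been obtained before. The first is the radiative amplitude with the Coulomb force acting before and after the emission, together with the strong rescattering. The second is a pair of limits on the cross section which hold for every unitary $K^+K^-$ amplitude.

Several known ideas are used. Bremsstrahlung was expressed through asymptotic waves by Feshbach and Yennie~\cite{FY}, and the $\phi$ decay loop was treated nonrelativistically in Refs.~\cite{CIK,Kal}. The Coulomb-modified scattering amplitude goes back to Bethe~\cite{Bethe}. Its poles, the $K^+K^-$ atoms, were studied in Refs.~\cite{Kerbikov,Beygi}.

\section{Mass spectrum and angular distributions of interacting kaons}
\label{sec-2}

The FSR cross section derived below reads
\begin{equation}
\label{dsig}
\frac{d\sigma}{dm^2\,d\cos\theta_\gamma\,dz}=\frac{\sigma_0(s)}{P}\,\frac{3\alpha k}{64\pi\mu^2p^3(s-m^2)}
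\Big\{(1+\cos^2\theta_\gamma)\big[|a|^2+|a+(1-z^2)a_D|^2\big]+2\sin^2\theta_\gamma\,z^2(1-z^2)|a_D|^2\Big\}.
\end{equation}
Here $a=(a_S-a_D)/3$, where $a_S$ and $a_D$ are the amplitudes for the $S$- and $D$-wave pairs, and $\sigma_0$ is the physical $e^+e^-\to K^+K^-$ cross section. As in Ref.~\cite{LS}, $m$ is the pair mass, $\theta_\gamma$ is the photon angle to the beam, and $z$ is the cosine of the kaon--photon angle in the pair frame. The other variables are
\begin{equation}
p^2=\frac s4-m_K^2,\quad k^2=\frac{m^2}4-m_K^2,\quad \Delta=p^2-k^2,\quad x=\frac kp,\quad \mu=\frac{m_K}2,\quad \kappa=\mu\alpha,\quad \lambda=\frac\kappa p .
\end{equation}
At the $\phi$ peak $p=126.9$ MeV, $\kappa=1.801$ MeV and $\lambda=0.01419$. We also need the Coulomb functions
\begin{equation}
\label{coul}
N_k=e^{\pi\kappa/2k}\,\Gamma\Big(1-\frac{i\kappa}k\Big),\qquad
\Lambda_k=ik-2\kappa\Big[\psi\Big(1-\frac{i\kappa}k\Big)+\ln\frac{-ik}{\kappa}\Big],
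\end{equation}
where $\psi$ is the digamma function. They give
\begin{equation}
k_c\equiv k|N_k|^2={\rm Im}\,\Lambda_k=\pi\kappa\Big(1+\coth\frac{\pi\kappa}k\Big),\qquad P\equiv(1+\lambda^2)|N_p|^2=1.0455 .
\end{equation}
The strong interaction enters through $f=(S-1)/(2ik_c)$, where $S$ is the elastic $S$-wave element of the scattering matrix with the Coulomb phase removed. No form of $f(m)$ is assumed.

We make three approximations.
\begin{enumerate}
\item The kaons are nonrelativistic and the emission is electric dipole. The corrections have the relative size $V^2=4p^2/s\approx0.06$. Ordinary radiative corrections, not enhanced by the inverse kaon velocity, are omitted as in Ref.~\cite{LS}.
\item The strong force has a range $R\ll1/p$, and its effect on the final $D$ wave is neglected.
\item Emission from distances $r<R$ is described by real lengths of the order of $R$. These are $c$ for the $K^+K^-$ channel and $c_j$ for the other channels $j$, which are connected to $K^+K^-$ by amplitudes $f_j$.
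\end{enumerate}
The result is
\begin{eqnarray}
a_S&=&N_k\Big[A+fZ-\Delta^2\sum_jc_jf_j\Big],\qquad Z=G+(\Lambda_k-\Lambda_p)A-c\Delta^2,\label{aS}\\
a_D&=&2N_k\,(k-i\kappa)(k-i\kappa/2)\,D.\label{aD}
\end{eqnarray}
The functions $A$, $G$ and $D$ are given to all orders in $\kappa$ in Sec.~\ref{sec-3}. With $L=x^{-1}{\rm artanh}\,x$ they are
\begin{eqnarray}
A&=&p^2\Big\{3-x^2-2i\lambda\big[1+(1-x^2)L\big]+O(\lambda^2)\Big\},\label{A}\\
G&=&p\Delta\Big\{i-\lambda\Big[1+\ln\frac4{1-x^2}-2L\Big]+O(\lambda^2)\Big\},\label{G}\\
D&=&1+\frac{i\lambda}{4x^4}\big[3-x^2-(1-x^2)(3+x^2)L\big]+O(\lambda^2).\label{D}
\end{eqnarray}
The remainders are uniform for $0\le x\le x_0<1$, and $\lambda^2=2\cdot10^{-4}$. All the dependence on the ratio $\kappa/k$, which is not small near threshold, is kept exactly in $N_k$ and $\Lambda_k$.

For $|\cos\theta_\gamma|<y$, integration of Eq.~(\ref{dsig}) over the angles gives
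\begin{equation}
\label{mass}
\frac{d\sigma}{dm^2}=\frac{\sigma_0}P\,\frac{\alpha k\,\big(W_S|a_S|^2+W_D|a_D|^2\big)}{18\pi\mu^2p^3(s-m^2)},\qquad W_S=\frac{3y+y^3}4,\quad W_D=\frac{39y+y^3}{20}.
\end{equation}
Since $k_c\to2\pi\kappa$ for $k\to0$, the spectrum does not vanish at threshold. For $c_j=0$, and up to $O(\lambda^2)$, it starts from
\begin{equation}
\label{step}
\frac{d\sigma}{dm}\Big|_{m=2m_K}=\frac{2\alpha^2}{p}\,\frac{\sigma_0}P\,W_S\,|1+f\zeta|^2,\qquad \zeta\equiv Z/A .
\end{equation}

Initial state radiation (ISR) is described by the usual soft-photon factor, with corrections of order $\omega/\sqrt s\le3\%$, where $\omega$ is the photon energy. The complete matrix element is
\begin{equation}
\label{M}
M\propto\frac1\omega\Big[F_K(m^2)\,(\vec\epsilon\cdot\vec k)\,\frac{2\,\vec e^{\,*}\!\cdot\vec n_e}{\sin^2\theta_\gamma}+\frac{F_K(s)}{(1-i\lambda)N_p}\,\frac{e_i^*T_{ij}\epsilon_j}{2\mu}\Big],\qquad
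T_{ij}=\frac{\delta_{ij}}3a_S+\Big(n_in_j-\frac{\delta_{ij}}3\Big)a_D .
\end{equation}
Here $\vec\epsilon$ is the lepton current, $\vec e$ the photon polarization, $\vec n_e$ the electron direction and $\vec k=k\vec n$ the $K^+$ momentum. The form factor $F_K$ is the physical one and includes its Coulomb factor. The ISR--FSR interference is odd in $\vec n$, so it drops out of the mass spectrum.

\section{Derivation of the amplitudes}
\label{sec-3}

Outside the range of the strong force the radial functions satisfy $H_lu=k^2u$, where
\[
H_l=-\partial_r^2+l(l+1)/r^2-2\kappa/r .
\]
Let $\chi_l\simeq r^{l+1}$ be the regular solution. The outgoing $S$-wave solution is the Whittaker function $h_k=\Gamma(1-i\kappa/k)\,W_{i\kappa/k,1/2}(-2ikr)$. It behaves as $N_ke^{ikr}(2kr)^{i\kappa/k}$ at infinity. At the origin~\cite{DLMF}
\begin{equation}
\label{small}
h_k=1-2\kappa r\ln r+b_kr+O(r^2\ln r),\qquad b_k=\Lambda_k-2\kappa(\ln2\kappa+2\gamma_E-1).
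\end{equation}

The virtual photon creates an outgoing $P$ wave $\Psi=(\vec\epsilon\cdot\hat r)\,w/r$. For $r>R$ this wave is unique up to normalization, and the Coulomb ladder operator~\cite{IH} gives
\begin{equation}
w=(1/r-\kappa-\partial_r)\,h_p .
\end{equation}
At infinity $w\to-ip(1-i\lambda)h_p$, so the flux is $\Gamma_0=4\pi p^3P/(3\mu)$ for $|\vec\epsilon\,|=1$. Identifying this flux with $\sigma_0$ takes into account all the strong interactions in the $P$ wave.

The final state is $\psi^{(-)*}=\sum_l(2l+1)(-i)^lP_l(\vec n\cdot\hat r)\,u_l/r$. The standard normalization of Coulomb waves and the definition of $f$ give
\begin{equation}
\label{u}
u_0=N_k(\chi_0+fh_k),\qquad u_2=\tfrac1{15}N_k(k-i\kappa)(k-i\kappa/2)\,\chi_2 .
\end{equation}
The pair is neutral and has the dipole moment $e\vec r$. Angular integration yields
\begin{equation}
\label{dip}
\langle\psi^{(-)}|r_i|\Psi\rangle=-\frac{4\pi}{\Delta^2}T_{ij}\epsilon_j,\qquad a_S=-\Delta^2\!\int_0^\infty\! u_0\,rw\,dr,\qquad a_D=\Delta^2\!\int_0^\infty\! u_2\,rw\,dr .
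\end{equation}
Since $rw\to1$ at the origin, these integrals converge there. The true inner region changes the first of them by $O(R)$ times the short-distance amplitudes $N_kf$ and $N_kf_j$. This is the origin of $c$ and $c_j$ in Eq.~(\ref{aS}).

The dipole rate is $d\Gamma=\frac43\alpha\omega^3|\langle\vec r\,\rangle|^2d^3k/(2\pi)^3$ with $\omega=\Delta/2\mu$. Dividing it by $\Gamma_0$ gives Eq.~(\ref{mass}) for $y=1$. The angular dependence is that of $\sum_{\vec e}|e_i^*T_{ij}\epsilon_j|^2$. With the third axis along the photon, the azimuthal average of $\epsilon_i\epsilon_j^*$ is $\frac14{\rm diag}(1+\cos^2\theta_\gamma,\,1+\cos^2\theta_\gamma,\,2\sin^2\theta_\gamma)$, which gives Eq.~(\ref{dsig}).

The radial integrals are defined with $p\to p+i0$. Since $k<p$, we may take them along the ray $r=it$, $t>0$, where the integrands fall exponentially. No boundary terms then arise at infinity.

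Consider first the $S$ wave. Let $g$ be the solution at momentum $k$ with the expansion $1-2\kappa r\ln r+b_pr+\dots$ at the origin. Equation~(\ref{small}) implies
\begin{equation}
h_k=g+(\Lambda_k-\Lambda_p)\chi_0 .
\end{equation}
Thus Eq.~(\ref{aS}) holds with $A=\mathcal A[\chi_0]$ and $G=\mathcal A[g]$, where $\mathcal A[u]=-\Delta^2\int u\,rw\,dr$.

For either choice of $u$, put $Y=uh_p$, $W=u'h_p-uh_p'$, $Q=p^2+k^2+4\kappa/r$ and $I_n=\int_0^\infty r^nY\,dr$. The radial equations give
\[
W'=\Delta Y,\qquad Y''=2u'h_p'-QY,\qquad 2(u'h_p')'=-QY'-\Delta W,
\]
and therefore
\begin{equation}
\label{ode}
Y'''+2QY'+Q'Y+\Delta W=0 .
\end{equation}
We have $u\,rw=Y-\kappa rY-r(Y'-W)/2$. Integration by parts gives
\[
\int u\,rw\,dr=\tfrac32I_0-\kappa I_1-\tfrac14\Delta I_2,\qquad \Delta I_0=-W(0).
\]
Multiplying Eq.~(\ref{ode}) by $r$ and integrating gives
\begin{equation}
\tfrac12\Delta^2I_2=E-2(p^2+k^2)I_0,\qquad E=\lim_{r\to0}\Big[Y'-rY''-8\kappa Y-4\kappa\int_r^\infty\frac{Y}{r'}\,dr'\Big].
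\end{equation}
Elimination of $I_0$ and $I_2$ leaves
\[
\mathcal A[u]=\tfrac12(5p^2-k^2)W(0)+\kappa\Delta^2I_1+\tfrac12\Delta E .
\]
For $u=\chi_0$ we have $Y\simeq r$ and $W(0)=1$. For $u=g$ we have $Y\simeq1-4\kappa r\ln r+2b_pr$ and $W(0)=0$. Hence, exactly,
\begin{eqnarray}
A&=&3p^2-k^2+\kappa\int_0^\infty\Big(\Delta^2r-\frac{2\Delta}r\Big)\chi_0h_p\,dr,\label{Aex}\\
G&=&\Delta(b_p-4\kappa)+\kappa\Delta^2\int_0^\infty r\,gh_p\,dr-2\kappa\Delta\lim_{r\to0}\Big[\ln r+\int_r^\infty\frac{gh_p}{r'}\,dr'\Big].\label{Gex}
\end{eqnarray}

For the $D$ wave let $B=\partial_r-2/r$. Direct differentiation shows that $(H_2-p^2)\,rw=-2Bw$ and $(H_2-p^2)Bw=-2\kappa w/r^2$. We multiply both equations by $\chi_2$ and use Green's formula. The only boundary term comes from $Bw\simeq-3/r^2$ in the second equation, and it equals 15. Thus
\[
\Delta\!\int\!\chi_2\,rw\,dr=2\!\int\!\chi_2Bw\,dr,\qquad \Delta\!\int\!\chi_2Bw\,dr=15+2\kappa\!\int\!\frac{\chi_2w}{r^2}\,dr .
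\]
This proves Eq.~(\ref{aD}) with
\begin{equation}
\label{Dex}
D=1+\frac{2\kappa}{15}\int_0^\infty\frac{\chi_2w}{r^2}\,dr .
\end{equation}

The functions $\chi_l$ and $g$ are fixed by conditions at the origin, so they are entire in $k^2$. They and $h_p$ are analytic in $\kappa$ for $|\kappa|<p$. On the ray $r=it$ the integrands are bounded at large $t$ by ${\rm const}\cdot e^{-(p-|k|-\delta)t}$ for any $\delta>0$, locally uniformly in $k^2$ and $\kappa$. Therefore $A$, $G$ and $D$ are jointly analytic for $|k|<p$ and $|\kappa|<p$. Their Taylor expansion in $\lambda$ is thus uniform down to $k=0$.

To first order we need $b_p=ip-2\kappa[\ln(-2ip)+\gamma_E-1]$ and the integrals at $\kappa=0$. There $h_p=e^{ipr}$, $\chi_0=\sin kr/k$, $g=\cos kr+ip\chi_0$ and $\chi_2=15rj_2(kr)/k^2$. The $S$-wave integrals are
\[
\int\frac{\chi_0h_p}r\,dr=\frac{iL}p,\qquad \int r\chi_0h_p\,dr=-\frac{2ip}{\Delta^2},\qquad \int r\,gh_p\,dr=\frac1\Delta,
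\]
and the limit in Eq.~(\ref{Gex}) equals $-\gamma_E-\ln(-ip)-\frac12\ln(1-x^2)-L$. For the $D$ wave we use $w/r=-\int_p^\infty qe^{iqr}dq$ and $\int_0^\infty j_2(kr)e^{iqr}dr=-iQ_2(q/k)/k$, where $Q_2$ is the Legendre function of the second kind. This gives
\[
\int\frac{\chi_2w}{r^2}\,dr=\frac{15i}k\int_{1/x}^\infty tQ_2(t)\,dt=\frac{15i}{8kx^3}\big[3-x^2-(1-x^2)(3+x^2)L\big].
\]
Equations (\ref{A})--(\ref{D}) follow.

Two limits check the calculation. For $k\to p$, to first order in $\lambda$, both $a_S$ and $a_D$ tend to $2p^2(1-i\lambda)N_p$. The terms of $Z$ linear in $\Delta$ cancel, because $G\to\Delta(ip-\kappa)$ and $(\Lambda_k-\Lambda_p)A\to-\Delta(ip-\kappa)$. Both properties are required by Low's theorem~\cite{Low}, which also fixes the relative phase in Eq.~(\ref{M}).

For $\kappa=0$ we get $Z=-i(p-k)^2(2p+k)-c\Delta^2$. The relativistic point-like loop~\cite{AI} is proportional to
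\[
J=v\ell(v)-V\ell(V)+\frac{1-V^2}4\big[\ell(V)^2-\ell(v)^2\big]+\frac{V^2-v^2}{1-v^2},\qquad \ell(v)=\ln\frac{1+v}{1-v}-i\pi,
\]
where $v=2k/m$. At small velocities $J\simeq\frac{i\pi}3(V-v)^2(2V+v)-(V^2-v^2)^2$. This agrees with $Z=-3m_K^3J/\pi$ for $c=-3/(\pi m_K)=-0.38$ fm, which indicates the natural size of $c$.

\section{Unitarity limits on the cross section}
\label{sec-4}

Write $\zeta=\zeta_1-i\zeta_2$. For $c=0$, Eqs.~(\ref{aS}), (\ref{A}) and (\ref{G}) give, up to $O(\lambda^2p)$,
\begin{eqnarray}
\zeta_2&=&\pi\kappa\Big[\coth\pi\lambda-\coth\frac{\pi\lambda}x\Big]-p\,\frac{1-x^2}{3-x^2},\label{z2}\\
\zeta_1&=&{\rm Re}(\Lambda_k-\Lambda_p)-\kappa\,\frac{1-x^2}{3-x^2}\Big[1+\ln\frac4{1-x^2}-2L+\frac{2+2(1-x^2)L}{3-x^2}\Big].\label{z1}
\end{eqnarray}
A nonzero $c$ adds the almost real term $-c\Delta^2/A$ to $\zeta$. The inequalities $0\le\coth t-1/t\le\min(1,t/3)$ turn Eq.~(\ref{z2}) into
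\[
\frac{\zeta_2}p\ge\frac{(1-x)^2(2+x)}{3-x^2}-\min\Big(\pi\lambda,\frac{\pi^2\lambda^2}{3x}\Big).
\]
This is positive in the whole range $m\le1009$ MeV considered in Ref.~\cite{LS}, that is for $x\le x_0=0.8189$. The sign is not an artefact of the nonrelativistic limit, since ${\rm Im}\,J=\pi\int_v^V(V^2-t^2)(1-t^2)^{-1}dt>0$ at all velocities.

Unitarity requires ${\rm Im}f-k_c|f|^2=(1-|S|^2)/(4k_c)\ge0$. We measure the short-distance emission in the other channels by a number $b$ such that
\begin{equation}
\label{b}
\Big|\sum_jc_jf_j\Big|^2\le b\,\big({\rm Im}f-k_c|f|^2\big),
\end{equation}
and put $\xi^2=k_cb\Delta^4/|A|^2$. For open channels with momenta $k_j$ we have $\sum_jk_j|f_j|^2={\rm Im}f-k_c|f|^2$, so the Schwarz inequality gives Eq.~(\ref{b}) with $b=\sum_jc_j^2/k_j$. Below the $K^0\bar K^0$ threshold, the role of $k_j$ for this channel is taken by its absorption into $\pi\pi$ and $\pi\eta$.

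Equation~(\ref{aS}) can now be written as
\[
2k_c\,\frac{a_S}{N_kA}=(2k_c+i\zeta)-iS\zeta+\delta,\qquad|\delta|\le\xi\sqrt{1-|S|^2}.
\]
By the Schwarz inequality $|S||\zeta|+\xi\sqrt{1-|S|^2}\le\sqrt{|\zeta|^2+\xi^2}$. For every $f$ we therefore obtain
\begin{equation}
\label{bounds}
R_-\le\frac{|a_S|}{|N_kA|}\le R_+,\qquad R_\pm=\frac{\sqrt{(2k_c+\zeta_2)^2+\zeta_1^2}\pm\sqrt{\zeta_2^2+\zeta_1^2+\xi^2}}{2k_c}.
\end{equation}
Inserted in Eq.~(\ref{mass}), this limits the mass spectrum. For $b=0$ both limits are reached at suitable points of the circle $|S|=1$, so at a given $m$ unitarity alone cannot improve them.

The lower limit is close to one. For $\xi=0$, $R_-$ equals $2(k_c+\zeta_2)$ divided by the sum of the two square roots. Applying $\sqrt{t^2+u^2}\le t+u^2/2t$ to these roots, and then to the $\xi^2$ term, gives
\begin{equation}
\label{lower}
\frac{|a_S|^2}{|N_kA|^2}\ge1-\frac{\zeta_1^2}{\zeta_2(2k_c+\zeta_2)}-\frac{\xi^2}{2k_c\zeta_2}.
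\end{equation}
The strong interaction can thus reduce the rate only at second order in the small quantities $\zeta_1$ and $\xi$. It increases the rate at first order, through the term $2\zeta_2\,{\rm Im}f\ge0$ in $|1+f\zeta|^2$. Numerical values are given in Table~\ref{tab-1}.

\begin{table}[h]
\centering
\caption{Functions entering Eq.~(\ref{bounds}) at the $\phi$ peak, for $c=b=0$.}
\label{tab-1}
\begin{tabular}{lllllll}
\hline
$x$ & $m$ (MeV) & $k_c/p$ & $\zeta_2/p$ & $\zeta_1/p$ & $R_-^2$ & $R_+^2$\\\hline
0   & 987.4  & 0.089 & 0.623 & 0.096 & 0.982 & 65\\
0.2 & 988.7  & 0.248 & 0.473 & 0.038 & 0.997 & 8.5\\
0.4 & 992.6  & 0.446 & 0.303 & 0.019 & 0.999 & 2.8\\
0.6 & 999.0  & 0.646 & 0.157 & 0.008 & 1.000 & 1.55\\
0.8 & 1008.0 & 0.845 & 0.047 & 0.002 & 1.000 & 1.12\\\hline
\end{tabular}
\end{table}

The integrated cross section is
\begin{equation}
\sigma=\sigma_0\,\frac{\alpha p^2}{18\pi\mu^2}\,(W_Sn_S+W_Dn_D),\qquad n_l=\frac1P\int_0^{x_0}\frac{2x^2\,|a_l|^2}{p^4(1-x^2)}\,dx .
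\end{equation}
With all interactions switched off, so that $P=1$,
\[
n_S=8({\rm artanh}\,x_0-x_0)+\tfrac{10}3x_0^3-\tfrac25x_0^5=4.361,\qquad n_D=8\big({\rm artanh}\,x_0-x_0-\tfrac13x_0^3-\tfrac15x_0^5\big)=0.623 .
\]
The ratio of the cross sections in the two angular ranges of Ref.~\cite{LS} is then 1.388, against $0.330/0.238=1.387$ found there.

With the Coulomb force alone, $n_S=4.50$ and $n_D=0.634$, so the cross section rises by 2.9\% at fixed $\sigma_0$. Equation~(\ref{bounds}) gives $4.50\le n_S\le8.5$ for $c=b=0$. Allowing $|c|\le0.4$ fm and $b\le1$ fm$^3$ widens this to $4.39\le n_S\le8.8$. The latter value of $b$ corresponds to $|c_j|=0.4$ fm in a channel with $k_j$ as low as 32 MeV. These one-dimensional integrals were evaluated by hand, using Simpson's rule for the limits.

In Table~\ref{tab-2} we multiply the relativistic FSR values of Ref.~\cite{LS} by the resulting ratios. The neglected $O(V^2)$ terms then affect only the deviation of each ratio from one.

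\begin{table}[h]
\centering
\caption{Cross sections in nb for $m\le1009$ MeV. The ISR contribution is taken unchanged from Ref.~\cite{LS}.}
\label{tab-2}
\begin{tabular}{lll}
\hline
contribution & $24^\circ<\theta_\gamma<156^\circ$ & $45^\circ<\theta_\gamma<135^\circ$\\\hline
FSR without interactions~\cite{LS} & 0.330 & 0.238\\
FSR with the NS terms~\cite{LS} & 0.311 & 0.224\\
FSR with the Coulomb force only & 0.340 & 0.245\\
FSR, any $f$, $c=b=0$ & 0.340--0.57 & 0.245--0.41\\
FSR, any $f$, $|c|\le0.4$ fm, $b\le1$ fm$^3$ & 0.333--0.59 & 0.240--0.42\\\hline
total of Ref.~\cite{LS} & 0.494 & 0.328\\
total, ISR added to the wider limits & 0.516--0.77 & 0.344--0.52\\\hline
\end{tabular}
\end{table}

The NS prediction lies below the lower limit. That model couples the $\phi$ directly to $f_0\gamma$ and does not tie this amplitude to the rescattering of real kaons, which produces $\zeta_2$. The sizes chosen for $c$ and $b$ are assumptions, but to reach the NS value the negative terms in Eq.~(\ref{lower}) would have to be about four times larger than these sizes allow.

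\section{Prospects of a test with the KLOE data}

Table~\ref{tab-3} gives event numbers for the luminosity of 1.7 fb$^{-1}$ used in Ref.~\cite{LS}, before acceptance and efficiency losses. The Coulomb excess is more than ten times the statistical error of the total, so it has to be included in a search for the strong signal. The term $2\zeta_2\,{\rm Im}f$ adds 15\% to FSR for each fermi of the weighted average of ${\rm Im}f$.

\begin{table}[h]
\centering
\caption{Expected numbers of events for $m\le1009$ MeV.}
\label{tab-3}
\begin{tabular}{lll}
\hline
contribution & $24^\circ<\theta_\gamma<156^\circ$ & $45^\circ<\theta_\gamma<135^\circ$\\\hline
Coulomb excess in FSR & $1.6\cdot10^4$ & $1.2\cdot10^4$\\
term $2\zeta_2\,{\rm Im}f$ for ${\rm Im}f=1$ fm & $8\cdot10^4$ & $6\cdot10^4$\\
total of Ref.~\cite{LS} & $8.4\cdot10^5$ & $5.6\cdot10^5$\\
allowed total & $(8.8\mbox{--}13)\cdot10^5$ & $(5.8\mbox{--}8.9)\cdot10^5$\\\hline
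\end{tabular}
\end{table}

The sensitivity is largest at threshold, where the slow kaons are also hardest to detect. Reference~\cite{Beygi} lists three chiral values of the scattering length, $m_Ka_p=2.675-1.887i$, $7.072-7.809i$ and $-2.790-7.645i$. In its convention
\[
1/f+\Lambda_k=-1/a_p+2\kappa[\ln(2.2\alpha)+2\gamma_E].
\]
For $c=0$ the factor $|1+f\zeta|^2$ in Eq.~(\ref{step}) is then 1.7, 4.2 and 4.7, respectively.

The amplitude $a_D$ contains no unknown parameter and can serve as a phase reference. The FSR distribution in $z$ determines $|a_S|$ and ${\rm Re}(a_Sa_D^*)$. The remaining sign can be taken from the ISR--FSR interference in Eq.~(\ref{M}), because $F_K(s)/F_K(m^2)$ is nearly imaginary at the peak. Equation~(\ref{aS}) then yields the complex amplitude $f=(a_S/N_k-A)/Z$ in each mass bin, up to the short-distance terms and without a model of the scalar mesons.

\end{document}
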